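# Pumped charge, layers and counter-stirring for a slowly oscillating piston

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the slow-driving limit of the oscillating-piston pump on a ring, with no assumption of chaos or random phases. For the cycle of Chuchem, Dittrich and Cohen, a Fermi sea is pumped by $Q=2\rho_N\,\delta X_p(\sin a-a\cos a)$ per period, where $\cos a=(V_p-E_F)/\delta V_p$. We locate the boundaries of the phase-space layers and calculate the flux between them. Steady states obey no frequency-independent formula. Counter-stirring islands exist at every small frequency $\Omega$, and the largest steady-state charge grows at least like $\Omega^{-1/2}$, though more slowly than the ballistic estimate $\Omega^{-1}$. This anomaly requires the position and height of the piston to be in quadrature. For every other phase shift, all steady states carry a bounded charge.

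---

A pump placed in a closed circuit turns periodic driving into a circulating current. When the driving is slow, the charge $Q$ per cycle is usually a frequency-independent integral over the cycle [1,2]. Chuchem, Dittrich and Cohen [3] tested this expectation on a deterministic piston of finite height. Their simulations revealed phase-space layers with different drift velocities, some opposed to the pumping direction. They attributed the effect to the free-flight stage, gave a ballistic upper estimate for it, and related its modulation to the parity of the number of bounces. The charge of a partly filled sea and the frequency dependence of the drift were left undetermined.

Several neighbouring results are known. The sum rule for Hamiltonian ratchets [4] gives the transport of an invariant region once its boundary is known. For smooth slow ratchets, drift formulas have been derived assuming uniform mixing [5], and stable islands in regions of separatrix crossing have been linked to symmetry [6]. Adiabatic invariants with impacts are treated in [7], and limiting maps of piecewise smooth Fermi-Ulam models in [8]. To our knowledge, the transport in the piston ring has not been calculated.

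## Outline

We define the model, state four results, and recall the earlier predictions. An adiabatic invariant gives the pumped charge and the layers. We then turn to infinite-time drift velocities, in and out of quadrature. The islands are constructed in the appendix.

## The model

Non-interacting particles move on a ring containing a thin fixed barrier and a thin piston. The mass, the ring length $L$ and the modulation $\delta V_p$ of the piston height are set to one. We measure the phase $\varphi=\Omega t$ from the instant at which the piston is lowest:

$$X(\varphi)=X_0-A\sin(\varphi+\chi),\qquad V(\varphi)=V_p-\cos\varphi . \tag{1}$$

Here $V_p>1$ and $A=\delta X_p/L$. The piston never touches the barrier, so $A<1/2$. The period is $T=2\pi/\Omega$. The cycle of [3] is $\chi=0$, which we call *quadrature*, and $\chi=\pi$ is its mirror image.

A particle of velocity $v$ passes the barrier if $|v|>v_b$. It passes the piston if

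$$W\equiv|v-\Omega X'(\varphi)|>c(\varphi)\equiv\sqrt{2V(\varphi)} .$$

Otherwise it is reflected elastically. The flow is defined almost everywhere and preserves the area $dx\,dv$.

Let $c_-$ and $c_+$ be the extremes of $c$. We allow any $0\le v_b<c_+$ and put $v_*=\max(v_b,c_-)$. The speeds $v_*<J<c_+$ form the *transport window*. There we define $a\in(0,\pi)$, $q$ and $M$ by

$$\cos a=V_p-\frac{J^2}{2},\qquad q=2A(\sin a-a\cos a),\qquad M=\frac{2(\pi-a)J}{\Omega}. \tag{2}$$

To leading order, a particle of speed $J$ flies freely for $|\varphi|<a$ and bounces $M$ times during the rest of the cycle. We write $d\in[0,1]$ for the distance from $M$ to the nearest **odd** integer.

The limit considered is $\Omega\to0$ at fixed $A,V_p,v_b$. Estimates at a given $J$ are uniform on compact parts of the window.

## Objective

We normalize a filled sea to unit density in the $(x,v)$ plane, so that $\rho_N=2v_F$. For an occupation $f$, the charge per cycle is $Q=\oint dt\iint vf\,dx\,dv$. The first two results concern $\chi=0$.

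**(i) The pumped charge.** Prepare a sea with $v_F$ in the window, at rest relative to the fully raised piston. In the $n$th cycle it carries

$$Q_n=2\rho_NA(\sin a-a\cos a)+O(\Omega+n\Omega d+n\Omega^2). \tag{3}$$

Here $a$ and $d$ are taken at $J=v_F$, and the constant is independent of $n$.

**(ii) The layers.** The area that leaves the sea of level $J$ in one cycle, as defined below, is

$$\Phi(J)=\frac{A\Omega^2\sin a}{2J}\,d(2-d)+O(\Omega^3). \tag{4}$$

The other two results concern infinite times. Outside the strip

$$R=\{v^-<v<v^+\},\qquad v^+=\max(\Omega X'+c),\quad v^-=\min(\Omega X'-c),$$

there are no reflections, so $R$ is invariant. By Birkhoff's theorem, almost every trajectory has a drift velocity $\bar v$. A *steady state* is a time-periodic occupation $0\le f\le1$ of $R$. It carries $Q=T\iint f\bar v$. The possible values therefore fill $[-Q_-,Q_+]$, where

$$Q_\pm=T\iint_R\max(\pm\bar v,0)\,dx\,dv .$$

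Since $v^\pm=\pm c_++\Omega A\cos\chi+O(\Omega^2)$, taking $f=1$ gives the known sum rule [3,4] in the form

$$Q_+-Q_-=4\pi c_+A\cos\chi+O(\Omega). \tag{5}$$

It does not control $Q_+$ and $Q_-$ separately.

**(iii) Steady states in quadrature.** For $\chi=0$,

$$\lim_{\Omega\to0}\Omega\,Q_\pm=0, \tag{6}$$

$$\liminf_{\Omega\to0}\sqrt\Omega\;Q_\pm\ \ge\ \frac{\pi^{3/2}\sqrt A}{3}\int_{v_*}^{c_+}a\sqrt{J\sin a}\;dJ . \tag{7}$$

**(iv) Steady states out of quadrature.** For $\sin\chi\ne0$ and small $\Omega$,

$$Q_++Q_-\le \frac{C}{|\sin\chi|}, \tag{8}$$

with $C$ independent of $\Omega$ and $\chi$.

## The earlier pictures

Three estimates from [3] serve for comparison. The Boltzmann picture gives $Q=0$ when there is no barrier. The deterministic adiabatic picture lets the sea follow the piston only while the piston is above the Fermi energy, which gives $Q=2\rho_NA\sin a$. The ballistic upper estimate for the drift of a layer is $aJ/\pi$. If a finite area drifted at that speed, $Q$ would be of order $1/\Omega$.

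## Motion relative to the piston

In this section $\chi$ is arbitrary. Let $\sigma$ be the sign of $v-\Omega X'$. An encounter with the piston leaves $W$ unchanged, and between encounters $dW/d\varphi=-\sigma\Omega X''$. Before and after a reflection at the barrier, $W\le v_b+A\Omega$. Hence, along every trajectory,

$$\hat W\equiv\max(W,\,v_*+A\Omega)\ \text{ is continuous, and }\ |d\hat W/d\varphi|\le A\Omega . \tag{9}$$

For $W>v_*+A\Omega$, divide the trajectory into *laps* between successive encounters with the piston. Lap $j$ starts at $\varphi_j$ and occupies a phase interval $s_j=O(\Omega)$. Since it has unit length relative to the piston, the lap average of $W$ is

$$K_j=\Omega/s_j=|v_j|-\sigma_j\Omega\langle X'\rangle_j .$$

Within the lap, $W=K_j+O(\Omega^2)$. If laps $j-1$ and $j$ are joined by a reflection, then $|v_j|=|v_{j-1}|+2\sigma_j\Omega X'(\varphi_j)$, and

$$K_j-K_{j-1}=\sigma_j\Omega\left[2X'(\varphi_j)-\langle X'\rangle_j-\langle X'\rangle_{j-1}\right].$$

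This is $O(\Omega^2)$, so $s_j-s_{j-1}=O(\Omega^3)$. Taylor expansion then sharpens it to

$$K_j-K_{j-1}=-\tfrac13\sigma_j\Omega s_j^2X'''(\varphi_j)+O(\Omega^4).$$

Successive terms alternate in sign and cancel in pairs up to $O(\Omega^4)$. Over an unbroken run of $O(1/\Omega)$ reflections, including the lap at either end, we obtain

$$\Delta K=O(\Omega^3),\qquad \Delta W=O(\Omega^2). \tag{10}$$

This refines the pairwise summation in the appendix of [3].

## The pumped charge

Let $\chi=0$ and fix $J$ in the window. Define the periodic function

$$U(\varphi)=\begin{cases}\Omega X'(a),&|\varphi|\le a,\\ \Omega X'(\varphi),&a\le|\varphi|\le\pi .\end{cases}$$

It is continuous because in quadrature $X'(-a)=X'(a)$. Put $Y=|v-U(\varphi)|$, and let $S_J(\varphi)$ be the sea $\{Y<J\}$. The preparation in (i) is $S_{v_F}(-\pi)$.

Suppose that $W=J+O(\Omega)$ during one period. Then $W-c$ changes sign exactly once in each of two intervals of width $O(\Omega)$ around $\varphi=\pm a$. The period splits into three kinds of stage:

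- In the free stage, $v$ and $U$ are constant, and so is $Y$.
- In the reflecting stage, $Y=W$, and (10) applies.
- In the two short intervals, $Y=W+O(\Omega^2)$, and $W$ varies by $O(\Omega^2)$ according to (9).

Consequently,

$$\Delta Y=O(\Omega^2)\quad\text{over any time up to one period.} \tag{11}$$

Since $Y=W+O(\Omega)$, eq. (9) shows that every trajectory crossing $Y=J$ has $W=J+O(\Omega)$ throughout the period. By (11) it starts within $O(\Omega^2)$ of that level. For up to one period, the evolved sea thus differs from $S_J(\varphi)$ by an area $O(\Omega^2)$.

Let $\Phi(J)$ be the area of those points of $S_J(0)$ that are outside it one period later. By area preservation, each full period adds at most $2\Phi$ to the difference. In cycle $n$ the difference is at most $2n\Phi+O(\Omega^2)$. Speeds are bounded, so its effect on the charge is $O(\Omega+n\Phi/\Omega)$.

The sea $S_J(\varphi)$ itself has current $\rho_NU(\varphi)$, and

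$$\oint U\,dt=X(2\pi-a)-X(a)+2aX'(a)=q .$$

This proves (3), once (4) is established.

## The layers

Only trajectories with $Y=J+O(\Omega^2)$ contribute to $\Phi$. For them $W=c$ occurs at $a+O(\Omega^2)$ and at $2\pi-a+O(\Omega^2)$. The laps from capture to release have phase length $s+O(\Omega^3)$, where $s=\Omega/J$.

Let the lap ending in the first reflection have direction $\sigma$ and midpoint $a+\xi$. Let the lap following the last reflection have direction $\sigma'$ and midpoint $2\pi-a+\xi'$. If there are $m$ reflections, then $\sigma'=(-1)^m\sigma$ and, up to $O(\Omega^2)$,

$$|\xi|,|\xi'|\le s/2,\qquad \xi'-\xi=(m-M)s .$$

Denote by $Y$ and $Y'$ the values at $\varphi=0$ and $2\pi$. Up to $O(\Omega^3)$, the two laps have $K=Y-\sigma\Omega A\xi\sin a$ and $K=Y'+\sigma'\Omega A\xi'\sin a$. Equation (10) gives

$$Y'-Y=-\sigma\Omega A\sin a\,\big[\xi+(-1)^m\xi'\big]+O(\Omega^3). \tag{12}$$

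Free flight preserves a uniform distribution of positions. Therefore $\xi$ is uniform on $(-s/2,s/2)$ to relative accuracy $O(\Omega)$. The error terms can affect $m$ only for a fraction $O(\Omega)$ of the positions, which changes $\Phi$ by $O(\Omega^3)$. Apart from these, there are two cases:

- A fraction $1-d$ has odd $m$, with $|\xi-\xi'|=sd$.
- A fraction $d$ has even $m$, with $\xi+\xi'$ uniform on $(-sd,sd)$.

The flux is the positive part of (12), integrated over position and summed over $\sigma=\pm1$. The sum turns the positive part into an absolute value:

$$\Phi=\Omega As\sin a\left[d(1-d)+\tfrac12d^2\right]+O(\Omega^3).$$

This is (4).

The leading flux vanishes precisely at **odd** $M$. These levels are partial barriers in the sense of [9], and they divide the window into layers. A layer has area at least of order $\Omega$, so it exchanges only a fraction $O(\Omega^2)$ of its content per cycle. Equation (3) holds for $n\ll\Omega^{-1}$ in general, and for $n\ll\Omega^{-2}$ when the Fermi level is a layer boundary.

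Subtracting two seas gives the mean velocity of a band of layers of width $\Omega\ll\Delta J\ll1$. Over any fixed number of cycles it is asymptotic to

$$\frac{1}{2T}\frac{d(2Jq)}{dJ}=\frac{A\Omega}{\pi}\left(\sin a-a\cos a+aJ^2\right)>0 . \tag{13}$$

## The drift velocity

We now work on the section $\varphi=-\pi$. Let $\Delta x$ be the displacement in one period, $v_n$ the mean velocity over $n$ periods, and $\|\cdot\|$ the $L^1$ norm on $R$. Then $Q_++Q_-=T\|\bar v\|$. Area preservation and the triangle inequality give

$$\|v_n\|\le\|v_N\|+O(N/n),\qquad \|\bar v\|\le\|v_N\| . \tag{14}$$

*Slow particles.* For any $\chi$ and $\Omega\le\eta\le1$,

$$\iint_{W<v_*+\eta}|\Delta x|\,dx\,dv=O(\eta/\Omega). \tag{15}$$

To see this, count passages through the barrier if $v_b\ge c_-$, and through the piston otherwise. The count is at least $|\Delta x|-1$. A passage needs $W\ge v_*-A\Omega$, while (9) keeps $W\le v_*+O(\eta)$. The Liouville flux through the obstacle in this range of speeds is $O(\eta)$. Multiplying by $T$ gives (15).

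*The limiting map.* Return to $\chi=0$. Fix $N$ and a small $\eta$, and let the initial value $J=W$ lie in $\Lambda=[v_*+\eta,\,c_+-\eta]$. With $y=x-X$ modulo 1, set $\psi=y$ for $\sigma=1$ and $\psi=2-y$ for $\sigma=-1$. This coordinate advances at rate $W$ on a circle of length 2, whose two halves are the two directions.

By (11), $Y=J+O(\Omega^2)$ during the $N$ periods, with constants that may now depend on $N$. In the free stage $W=Y+\sigma\Omega[X'(a)-X'(\varphi)]$. Integrating $W$ shows that, up to shifts $O(\Omega)$, the motion from one release to the next is the following map $P$:

1. Rotate each half within itself, modulo 1, by $\beta+\sigma q$, where $\beta=2aJ/\Omega$.
2. Rotate the whole circle, modulo 2, by $M$.

The map has finitely many discontinuities. It therefore reproduces the first $N$ flight directions, except on a set of $\psi$ of measure $O(\Omega)$. Each period contributes $\Delta x=\sigma\beta+O(1)$. Using (15) below $\Lambda$, and the boundedness of speeds above it, we find

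$$\|v_N\|\le c_+\int_\Lambda e_N(M,\beta,q)\,dJ+C\eta+O(\Omega), \tag{16}$$

where $C$ is independent of $N$ and $\eta$, and

$$e_N=\int_0^2\Big|\frac1N\sum_{k=0}^{N-1}\sigma(P^k\psi)\Big|\,d\psi .$$

This function is continuous, with period 2 in $M$ and period 1 in $\beta$.

For integers $(j,l)\neq(0,0)$, the harmonic $e^{i\pi(jM+2l\beta)}$ has phase $2\pi[j\pi+(2l-j)a]J/\Omega$. The coefficient of $1/\Omega$ is analytic in $J$. It is not constant: its derivative diverges at $c_-$ if $2l\ne j$, and it is linear otherwise. All these harmonics thus integrate to zero against continuous functions of $J$ as $\Omega\to0$. In (16) we may replace $e_N$ by its uniform average over $M$ and $\beta$.

*Ergodicity.* For $q=0$, $P$ is a two-point extension of a rotation, of the kind introduced by Veech [10]. For general $q$, erect a cylinder of unit height and circumference over each half of the circle. Glue the tops to the bottoms by the map $P$ with $\beta=0$. The result is a compact translation surface, connected unless $M$ is an even integer. Its straight-line flow in direction $(\beta,1)$ has return map $P$.

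Kerckhoff, Masur and Smillie [11] proved that on every compact connected translation surface the flow is uniquely ergodic in almost every direction. Since $\sigma$ has zero mean, $e_N\to0$ as $N\to\infty$ for every $q$ and almost every $(M,\beta)$.

In (16), let $\Omega\to0$, then $N\to\infty$ using dominated convergence, and finally $\eta\to0$. Together with (14), this shows that

$$\|v_n\|\to0\quad\text{as }n\to\infty,\ \Omega\to0,\ \text{at any relative rate.} \tag{17}$$

The case $n=\infty$ is included, and gives (6).

*Other preparations.* Suppose the sea starts at rest in the laboratory, at an arbitrary phase. It differs from $S_{v_F}$ only in the shell $\big||v|-v_F\big|\le A\Omega$. The mean charge over $n$ cycles then changes by at most $T\iint_{\rm shell}|v_n|$. The integral of this bound over $v_F\in\Lambda$ is at most $4\pi A\|v_n\|+O(1/n)$. Hence, for $1\ll n\ll1/\Omega$, the mean charge of this sea also converges to $\rho_Nq$, in $L^1$ with respect to $v_F$.

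## Counter-stirring

Still at $\chi=0$, define resonant speeds $J_\ell$ by

$$2\pi J_\ell/\Omega-q(J_\ell)=\ell,\qquad \ell\ \text{an integer}. \tag{18}$$

Their spacing is $\Omega/2\pi+O(\Omega^2)$. The appendix proves the following for fixed $\eta$ and small $\Omega$. Each $J=J_\ell\in\Lambda$ with $d\ge\eta$ supports an exactly invariant island, of area at least

$$(1-4\eta)\,\frac{d^2}{4}\sqrt{\frac{\pi A\sin a}{J}}\;\Omega^{3/2}, \tag{19}$$

on which $\bar v=-aJ/\pi+O(\Omega)$. Different islands are disjoint. Their drift attains the ballistic estimate, against the pumping direction.

To add their contributions, note that

$$M(J_{\ell+1})-M(J_\ell)=\mu(J_\ell)+O(\Omega),\qquad \mu=\frac1\pi\frac{d}{dJ}\big[(\pi-a)J\big].$$

The function $\mu$ is analytic and not constant, so it is irrational for almost every $J$. In a block of $B$ successive resonances, the values of $M$ form an arithmetic progression up to $O(B^2\Omega)$. Let $\Omega\to0$ and then $B\to\infty$. An irrational rotation equidistributes uniformly in its starting point, so $d$ becomes uniform on $[0,1]$, and $d^2$ has mean $1/3$.

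Multiply (19) by the displacement $2aJ/\Omega$ and by the density $2\pi/\Omega$ of resonances. Integrating over $\Lambda$ and letting $\eta\to0$ gives (7) for $Q_-$. The sum rule (5) transfers it to $Q_+$.

## Driving out of quadrature

For $\sin\chi\neq0$, the piston has different velocities at release and at capture. A long flight then changes the particle's energy by an amount tied to the distance travelled. Since the energy is bounded, the flights must balance.

To make this precise, let $G(W)=a(W)^2$ on $[v_*+4\Omega,\,c_+-4\Omega]$, and continue $G$ by constants on both sides. Let $W_0$ and $W_1$ be the values of $W$ at $\varphi=-\pi$ and $\pi$. We claim that

$$g\equiv2A\Omega^2\sin\chi\;\Delta x+G(W_1)-G(W_0)\quad\text{satisfies}\quad\|g\|=O(\Omega^2), \tag{20}$$

uniformly in $\chi$. In a time average the terms in $G$ telescope, leaving $\bar g=2A\Omega^2\sin\chi\;T\bar v$. Since $\|\bar g\|\le\|g\|$, eq. (20) implies (8).

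Where $G$ is not constant,

$$G'(W)=\frac{2aW}{\sin a}=O\big((c_+-W)^{-1/2}\big).$$

By (9), $\hat W$ varies by less than $\pi\Omega$ in a period. We verify (20) in three regions.

*The bulk,* $v_*+8\Omega\le W_0\le c_+-8\Omega$. At a zero of $W-c$, the slope $|c'|$ is at least of order $\sqrt\Omega$, so it exceeds $|dW/d\varphi|$. There is consequently one release, at $\varphi=-a_0$, and one capture, at $\varphi=a_1$. Applying (10) before the first and after the second gives

$$G(W_i)=a_i^2+O\big(\Omega^2(c_+-W_0)^{-1/2}\big),\qquad i=0,1 .$$

Between them $v$ is constant. Both phases solve $w^2/2=V_p-\cos\varphi$, where $w=v+\Omega A\cos(\varphi+\chi)$. Write $a_1=\bar a+b$ and $a_0=\bar a-b$, and let $\bar w$ be the mean of the two values of $w$. Subtracting the two equations and cancelling $2\sin\bar a$ gives the exact relation

$$\sin b=-\Omega A\bar w\sin(\chi+b).$$

Thus $b=-\Omega Av\sin\chi+O(\Omega^2)$. The displacement in the reflecting stages is bounded, so $\Delta x=2\bar av/\Omega+O(1)$. It follows that

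$$a_1^2-a_0^2=4\bar ab=-2A\Omega^2\sin\chi\;\Delta x+O(\Omega^2).$$

Hence $g=O(\Omega^2(c_+-W_0)^{-1/2})$, whose integral is $O(\Omega^2)$.

*The upper edge,* $W_0>c_+-8\Omega$. This part of $R$ has area $O(\Omega)$. Reflections are possible only within $O(\sqrt\Omega)$ of $\varphi=\pm\pi$, and $v$ is constant in between. Equation (9) and the periodicity of $X'$ give $W_1-W_0=O(\Omega^{3/2})$. Since $G'=O(\Omega^{-1/2})$ and $\Delta x=O(1/\Omega)$, we have $g=O(\Omega)$ here.

*The lower edge,* $W_0<v_*+8\Omega$. By (15), the term in $\Delta x$ contributes $O(\Omega^2)$. By (9), the difference $G(W_1)-G(W_0)$ is $O(\Omega)$, and it vanishes unless $W_0>v_*$. It is therefore supported on an area $O(\Omega)$.

This completes the proof of (8). The order of this bound is optimal whenever $\cos\chi\ne0$, by (5).

## Contrasting with the earlier pictures

The first term of (3) is the deterministic adiabatic prediction. The second, $-2\rho_NAa\cos a$, arises because the sea keeps the velocity that it had at release. The persistence of this current was noted qualitatively in [3]. Equation (3) shows that its contribution is frequency-independent and of the same order as the adiabatic one.

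For $E_F<V_p$ it opposes the pump. With a low barrier the two terms cancel at the onset of pumping, leaving $Q\simeq\frac23\rho_NAa^3$. The charge then grows like $(E_F-V_{\min})^{3/2}$, whereas the adiabatic picture predicts the exponent $1/2$. The total is positive throughout the window, unlike the Boltzmann value without a barrier. As $a\to\pi$ it joins the sum rule (5).

The ballistic estimate is attained on the islands, but by (6) drift of that order is confined to a vanishing area. A steady state can select the islands. A Fermi sea fills their surroundings as well, and its net drift (13) is positive and of order $\Omega$.

## Summary and discussion

In quadrature, the slowly driven piston pumps a Fermi sea by the parametric amount (3). Its phase space is divided by partial barriers at odd bounce number. Its steady states can carry a charge of either sign that diverges as $\Omega\to0$. This divergence depends on the piston having the same velocity at release and at capture. Comparing (7) with (8), a detuning $\sqrt\Omega\ll|\chi|\ll1$ already suppresses it.

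The exact growth rate of $Q_\pm$ between the bounds (6) and (7) remains open. We have not shown that the layers are strictly invariant or ergodic, and no result relies on this. Finally, in the simulations of [3] the piston speed is comparable to the modulation of $c$. That regime lies outside the limit treated here, so we claim no numerical comparison with those data.

## Appendix: the islands

Fix $J=J_\ell\in\Lambda$ with $d\ge\eta$. Let $m$ be the even integer nearest to $M$, so that $|M-m|=1-d$, and put $k=\ell-m+1=2aJ/\Omega+O(1)$. We prescribe an itinerary: the particle arrives with $\sigma=-1$, is reflected $m$ times in succession, and then flies $k$ laps with $\sigma=-1$. The thresholds are ignored at first and checked afterwards.

*The return map.* Let $F$ take $(\varphi,E)$, with $E=W^2/2$, from one first reflection to the next, with $2\pi$ subtracted from the phase. It preserves area, since on the world line of the piston $dx\,dv=d\varphi\,dE/\Omega$. A flight of phase length $\tau$ obeys

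$$W\tau/\Omega-\sigma\big[X(\varphi+\tau)-X(\varphi)-\tau X'(\varphi)\big]=1\ \text{ or }\ k,$$

$$\Delta W=-\sigma\Omega\big[X'(\varphi+\tau)-X'(\varphi)\big].$$

These equations are analytic, and the Taylor estimates behind (10) also hold for complex arguments. In a fixed complex neighbourhood of $(\varphi,W)=(a,J)$, the last reflection occurs at

$$\varphi_{\rm last}=\varphi+(m-1)\Omega/W+O(\Omega^2), \tag{21}$$

and

$$\varphi'=\varphi+\ell\Omega/W-2\pi+O(\Omega),\qquad W'=W+\Omega\big[X'(\varphi')-X'(\varphi_{\rm last})\big]+O(\Omega^2).$$

Set $h=\sqrt\Omega$, $\varphi=a+\theta$ and $E=J^2/2+hp$. On a fixed complex neighbourhood of the origin,

$$\theta'=\theta-\frac{2\pi h}{J^2}\,p+O(h^2),\qquad p'=p+2hAJ\sin a\,\sin\theta+O(h^2).$$

This is one step, of length $h$, of the flow $(\dot\theta,\dot p)=(-\partial_pH_0,\partial_\theta H_0)$ of the pendulum

$$H_0=\pi p^2/J^2+2AJ\sin a\,(1-\cos\theta).$$

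For $\sigma=+1$ the potential would change sign, making the corresponding forward orbit unstable.

*The periodic orbit.* The implicit function theorem, applied to $(F-\mathrm{id})/h$, gives a fixed point at distance $O(h)$ from the origin. It is unique in a fixed neighbourhood.

The transformation $(\varphi,\,x-X_0)\to(2\pi-\varphi,\,X_0-x)$ preserves the piston motion and the itinerary, and exchanges the first and last reflections. Uniqueness implies $\varphi+\varphi_{\rm last}=2\pi$. Since $W=J+O(\Omega)$, eq. (21) gives $\varphi=a+O(\Omega)$.

Counting the laps by $\oint W\,dt$, as for the map $P$, yields $\ell=2\pi W/\Omega-q+O(\Omega)$, with $W$ taken at the first reflection. By (18), $W=J+O(\Omega^2)$. Using (21) once more, the fixed point has

$$\theta_0=\tfrac12(M-m+1)s+O(\Omega^2),\qquad s=\Omega/J .$$

Its distance from both $0$ and $s$ is at least $sd/2-O(\Omega^2)$.

*The thresholds.* Consider an orbit of $F$ that stays within $O(\Omega)$ of the fixed point in the $(\theta,p)$ plane. It has $W=J+O(\Omega^{3/2})$ during the reflections and the adjacent laps, and $W=J+O(\Omega)$ elsewhere. It passes the barrier, and $W-c$ changes sign only at $\pm a+O(\Omega^{3/2})$.

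The first reflection follows the phase $a$ by $\theta$. By (21), the last precedes $2\pi-a$ by $2\theta_0-\theta+O(\Omega^{3/2})$. The prescribed itinerary is the true one when both numbers lie in $(0,s)$ with a margin of order $\Omega$. This is ensured by

$$|\theta-\theta_0|\le(1-\eta)\,sd/2 . \tag{22}$$

*An invariant curve.* We use two published theorems.

**(a)** Interpolation [12]. Suppose a symplectic map near the identity has generating function $hS$, with $S$ bounded and analytic on a fixed complex ball. On a smaller ball it differs by $O(e^{-\mathrm{const}/h})$ from the time-$h$ flow of an analytic Hamiltonian $H=S+O(h)$.

**(b)** Moser's small twist theorem [13]. Consider, on a fixed annulus, the map

$$\vartheta'=\vartheta+\omega+\gamma(r+f_1),\qquad r'=r+\gamma f_2,\qquad 0<|\gamma|\le1,$$

and suppose every closed curve around the annulus meets its image. If $f_1,f_2$ are analytic and small enough on a fixed complex neighbourhood, there is an invariant curve around the annulus. The required smallness is independent of $\omega$ and $\gamma$.

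By (a), $F$ is exponentially close to the flow of some $H=H_0+O(h)$. This Hamiltonian has a non-degenerate minimum, exponentially close to the fixed point. Introduce action-angle variables $(I,\vartheta)$ about it, with frequency $\nu(I)$. The derivative $\nu'(0)$ stays away from zero, because it does so for the pendulum.

Let $2\pi I_0$ be the area of the level ellipse of the quadratic part of $H_0$ whose half-width in $\theta$ is $sd/2$:

$$2\pi I_0=(sd/2)^2J^{3/2}\sqrt{\pi A\sin a}.$$

Put $r=I/I_0$ and take the annulus $1-4\eta\le r\le1-3\eta$. There $F$ has the form (b), with $\omega=h\nu(0)$ and $\gamma=hI_0\nu'(0)$. The remainders $f_1,f_2$ are $O(I_0)=O(\Omega^2)$ plus exponentially small terms. The intersection property follows from area preservation on the disc.

For small $\Omega$ there is therefore an invariant curve. The disc it bounds is invariant and satisfies (22), so all its orbits are true trajectories. Each makes $k$ net backward turns per period, giving $\bar v=-k/T=-aJ/\pi+O(\Omega)$.

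The area of the disc is at least $(1-4\eta)2\pi I_0$. Since $dx\,dv=d\theta\,dp/h$, this is (19). Finally, at its first reflection each island has $W=J_\ell+O(\Omega^{3/2})$, so islands with different $\ell$ are disjoint.
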